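\documentclass[12pt]{article}
\title{Squares, Triangles, and Zippers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsthm,amsmath,tikz}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tri}[2]{\draw[fill=gray!15] (0,0)--(#1:1)--(#2:1)--cycle;}
\newcommand{\para}[3]{\draw[fill=#3] (0,0)--(#1:1)--++(#2:1)--(#2:1)--cycle;}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{stlemma}{The Steering Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}
\maketitle

\begin{abstract}
We show that any two tilings of a planar region by unit squares and
triangles are joined by zippers: moves which create two thin rhombi, let
them migrate, and cancel them. The region may have holes, and the result
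extends to tori that are neither very small nor degenerate. In particular,
such tilings are connected by flips, as Fernique and Sizova conjectured.
The proof uses Purbhoo's migration, with the rhombi steered by the tiling
one wishes to reach. When rhombi are allowed from the start, we show that
flip connectivity holds in convex regions and fails in general.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A classical fact about tilings of a simply connected region by dominoes or
lozenges is that any two are related by a sequence of local
moves~\cite{thurston}. The same holds for tilings by
parallelograms~\cite{kenyon}. Results of this kind allow one to sample a
random tiling by making random moves.

Tilings by unit squares and equilateral triangles, which we call
{\em pure} tilings, have lacked such a theorem. They are the standard model
of quasicrystals with twelvefold symmetry. They also occur in Schubert
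calculus, since by~\cite{purbhoo} every Littlewood-Richardson number counts
the pure tilings of some shape.

In 1993, Oxborrow and Henley~\cite{oxborrow-henley} proposed to move between
pure tilings with the help of a third tile, the $30^\circ$ rhombus. A
{\em flip} trades a square for two rhombi. In a {\em zipper}, two rhombi
created in this way travel through the tiling until they meet and cancel.
A simulation based on zippers is valid only if they can reach every tiling,
and we know of no earlier proof that they do. Fernique and
Sizova~\cite{fernique-sizova} conjectured that in a simply connected region:
\begin{enumerate}
\item[(i)] any two pure tilings are connected by flips;
\item[(ii)] more generally, any two tilings by triangles, squares and
rhombi are connected by flips.
\end{enumerate}
Their Conjecture~1 is a sharper form of (ii). It asserts that, given two
different tilings, some flip brings a triangle of the first closer to its
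place in the second.

Here we settle all of these statements. We prove (i) using zippers alone,
with a polynomial bound on the number of steps, and for regions with any
number of holes. We prove the same connectivity on a torus, which is the
setting of~\cite{oxborrow-henley}. We prove (ii) for convex regions.
In general (ii) is false, and so is Conjecture~1; moreover no other finite
set of local moves can take the place of the flip.

The closest earlier results concern the shapes that come from Schubert
calculus. Knutson, Tao and Woodward showed that a puzzle which is not
determined by its boundary can be altered along a {\em gentle
loop}~\cite{ktw}. B\"urgisser and Ikenmeyer showed that the integral hives
with a given boundary are connected by changes along
cycles~\cite{burgisser-ikenmeyer, ikenmeyer}. Neither move is local.

Our method comes from Purbhoo's work on {\em mosaics}~\cite{purbhoo}. There,
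a rhombus {\em migrates} through a pure tiling by rotating one small hexagon
after another. Some hexagons can be rotated in two ways, and the choice is
made by a fixed compass direction. We make the choice by consulting a
second tiling, the target. To compare the two tilings we use another
observation from that paper, credited there to Knutson and Tao: a tiling is
a projection of a surface in $\RR^4$, and the projection can be varied.

\subsection{Preliminary examples}
Figure~\ref{fig:flip} shows a flip. Note that it slides a triangle by one
unit. Our measure of progress will be the total distance that the
triangles of one kind still have to slide.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=1.1]
\para{0}{90}{white}
\begin{scope}[shift={(0,1)}] \tri{0}{60} \end{scope}
\draw[<->] (1.5,0.8)--(2.5,0.8);
\begin{scope}[shift={(3,0)}] \tri{0}{60} \para{60}{90}{gray!60} \end{scope}
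\begin{scope}[shift={(4,0)}] \para{90}{120}{gray!60} \end{scope}
\end{tikzpicture}
\caption{A flip.}
\label{fig:flip}
\end{center}
\end{figure}

Figure~\ref{fig:star} shows two tilings of a six-pointed star. Neither
contains a square, or two rhombi with a common edge, so neither admits a
flip. This is already a counterexample to (ii). The six rhombi obstruct one
another in a cycle, and part of our task is to show that two rhombi never
do so.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=0.95]
\foreach \k in {0,60,...,300}{
 \begin{scope}[rotate=\k]
  \tri{0}{60}
  \begin{scope}[shift={(1,0)}] \tri{30}{90} \para{90}{120}{gray!60} \end{scope}
 \end{scope}
 \begin{scope}[shift={(5,0)},rotate=\k]
  \tri{30}{90}
  \begin{scope}[shift={(30:1)}] \para{0}{150}{gray!60} \end{scope}
  \begin{scope}[shift={(0,1)}] \tri{0}{60} \end{scope}
 \end{scope}}
\end{tikzpicture}
\caption{Two tilings of the same region, neither of which can be flipped.}
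\label{fig:star}
\end{center}
\end{figure}

\subsection{Outline}
Section~\ref{sec:background} fixes notation and recalls the lift to $\RR^4$.
In Section~\ref{sec:operations} we define the moves, state the main
theorems, and draw some consequences. The proofs occupy
Section~\ref{sec:proofs}. Section~\ref{sec:further} compares our argument
with the theory of hives and lists what remains open.

\section{Background and definitions}
\label{sec:background}
\subsection{Tilings}
We identify the plane with $\CC$, write $x\cdot y$ for the Euclidean inner
product, and put $\zeta=\exp(\pi i/6)$ and $\kappa=\sqrt3/2$. A {\bf tile}
is an equilateral triangle, a square, or a rhombus with angles $30^\circ$
and $150^\circ$, whose vertices lie in $\ZZ[\zeta]$ and whose edge vectors
are powers of $\zeta$. The word ``rhombus'' always refers to this last
shape. All tilings are edge-to-edge. A tiling is {\bf pure} if it has no
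rhombi.

A {\bf region} is a compact connected subset of the plane, bounded by
finitely many disjoint simple polygons. All tilings of a region divide its
boundary into the same unit edges. The conditions involving $\zeta$ lose no
generality: they hold for every tiling by the three unit shapes, once one
boundary edge has been moved to $[0,1]$.

If $\Lambda\subset\ZZ[\zeta]$ is a lattice in $\CC$, a tiling of the
{\bf torus} $\CC/\Lambda$ is a $\Lambda$-periodic tiling of the plane. Its
tiles are counted modulo $\Lambda$, and moves are performed periodically.

\subsection{Even and odd parts}
The vector $\zeta^k$ is {\bf even} or {\bf odd} according to the parity of
$k$. The even vectors generate a triangular lattice $L_0$, the odd ones
generate $L_1=\zeta L_0$, and $\ZZ[\zeta]=L_0\oplus L_1$. Thus every vertex
can be written uniquely as
$$x=u(x)+v(x),\qquad u(x)\in L_0,\quad v(x)\in L_1.$$
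Given a tiling, we extend $u$ and $v$ affinely over each tile. The pair
$(u,v)$ is the lift to $\RR^4$ described in~\cite{purbhoo, fernique-sizova}.
Its values on the boundary of a region, including the boundaries of the
holes, do not depend on the tiling.

The three edges of a triangle have the same parity, so we speak of
{\bf even} and {\bf odd triangles}. The function $v$ is constant on even
edges and triangles, and $u$ is constant on odd ones. A square or a rhombus
has two edges of each parity. A rhombus is {\bf left-handed} if, sweeping
counterclockwise through an obtuse corner, one passes from an even edge to
an odd edge. Otherwise it is {\bf right-handed}. At an acute corner the
order is reversed.

\begin{proposition}
\label{prop:counts}
Consider a tiling of a region or a torus with $q$ squares, $l$ left-handed
rhombi and $r$ right-handed rhombi. The number of even triangles, the number
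of odd triangles, $l-r$, and $2q+l+r$ do not depend on the tiling.
\end{proposition}

\begin{proof}
Write $u=(u_1,u_2)$ and $v=(v_1,v_2)$. The integrals of
$$du_1\wedge du_2,\qquad dv_1\wedge dv_2,\qquad
dv_1\wedge du_1+dv_2\wedge du_2$$
are the area of the even triangles, the area of the odd triangles, and
$\kappa(l-r)$. By Stokes' theorem they depend only on the boundary values of
$u$ and $v$, or, on a torus, on their periods. The remaining area is
$q+(l+r)/2$.
\end{proof}

\section{Operations on tilings}
\label{sec:operations}
\subsection{Flips, migration and zippers}
Let $\Delta$ be a triangle, and let $a$ be a power of $\zeta$ of the other
parity. The pentagon $\Delta+[0,a]$ has the two tilings shown in
Figure~\ref{fig:flip}, one containing $\Delta$ and the other $\Delta+a$.
Between them they use each of the parallelograms $b+[0,a]$, where $b$ is a
side of $\Delta$. A {\bf flip} replaces one of these tilings by the other.
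It exchanges a square for two rhombi of opposite hands.

Next we recall the steps of migration~\cite[Section 3.1]{purbhoo}. Let $x$
be an obtuse corner of a rhombus. After a rotation or reflection preserving
$L_0$ and $L_1$, the edges of the rhombus leave $x$ in the directions $1$
and $\zeta^5$. We call this {\bf standard position}. Suppose $x$ is an
interior vertex and lies on no other rhombus. The remaining $210^\circ$ at
$x$ must be filled by a square and two triangles, so the tiles at $x$ form
one of the convex hexagons of Figure~\ref{fig:turns}.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=1.2]
\para{0}{150}{gray!60} \para{150}{240}{white} \tri{240}{300} \tri{300}{360}
\fill (0,0) circle (1.5pt); \node at (0,-1.8) {(a)};
\begin{scope}[shift={(3.2,0)}]
\para{0}{150}{gray!60} \tri{150}{210} \tri{210}{270} \para{270}{360}{white}
\fill (0,0) circle (1.5pt); \node at (0,-1.8) {(b)};
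\end{scope}
\begin{scope}[shift={(6.4,0)}]
\para{0}{150}{gray!60} \tri{150}{210} \para{210}{300}{white} \tri{300}{360}
\fill (0,0) circle (1.5pt); \node at (0,-1.8) {(c)};
\end{scope}
\end{tikzpicture}
\caption{The three hexagons, in standard position. The dot is $x$.}
\label{fig:turns}
\end{center}
\end{figure}

\begin{enumerate}
\item[(a)] Both triangles are even. Rotating the hexagon by $180^\circ$
translates the rhombus by $\zeta^8$ and the pair of triangles by $\zeta^5$.
\item[(b)] Both triangles are odd. Rotating the hexagon by $180^\circ$
translates the rhombus by $\zeta^9$ and the pair of triangles by $1$.
\item[(c)] There is one triangle of each parity. The hexagon is a translate
of their Minkowski sum, and can be rotated by $120^\circ$ in either
direction. The even triangle is then replaced by its translate by $\zeta^5$
or by $\zeta^7$.
\end{enumerate}
We call these rotations {\bf turns} at $x$, and those of types (a) and (b)
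{\bf half-turns}. Turns preserve handedness, and the inverse of a turn is a
turn. Each turn is the composite of two flips. Indeed, flipping the square
with an adjacent triangle at $x$ leaves two obtuse corners and one triangle
at $x$, and these three tiles can then be flipped. In case (c), the two
choices of triangle give the two rotations.

A {\bf zipper} leads from one pure tiling to another, and consists of a flip,
any number of turns, and a second flip. We allow either of the two rhombi to
move at each turn.

Our main results are as follows.

\begin{theorem}
\label{thm:region}
Let $R$ be a region of area $A$ which has a pure tiling. Any two tilings of
$R$ with at most two rhombi are joined by $O(A^3)$ flips and turns, through
tilings with at most two rhombi. In particular, any two pure tilings of $R$
are joined by a sequence of zippers.
\end{theorem}

\begin{theorem}
\label{thm:torus}
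Suppose that every nonzero vector of $\Lambda$ is longer than $4$, and that
$\CC/\Lambda$ has a pure tiling with triangles of both parities. Then any
two pure tilings of $\CC/\Lambda$ are joined by a sequence of zippers.
\end{theorem}

\begin{theorem}
\label{thm:convex}
Any two tilings of a convex region, with any number of rhombi, are connected
by flips.
\end{theorem}

\begin{theorem}
\label{thm:frozen}
For each $n\geq1$ there is a simple polygon with at least $n+1$ tilings,
none of which admits a flip. One of them cannot be changed into any other
by retiling a set of diameter less than $2n$.
\end{theorem}

We prove these in Section~\ref{sec:proofs}, after recording three
consequences of Theorem~\ref{thm:region}.

\subsection{Flip connectivity and sampling}

\begin{corollary}
Any two pure tilings of a region of area $A$ are connected by $O(A^3)$
flips, through tilings with at most four rhombi.
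\end{corollary}

\begin{proof}
Replace each turn by two flips.
\end{proof}

Let $\Omega$ be the set of tilings of $R$ with at most two rhombi, and let
$M\geq 1$ bound the number of flips and turns available in any of them.
Consider the Markov chain which performs each flip or turn that stays in
$\Omega$ with probability $1/(2M)$, and otherwise does nothing.

\begin{corollary}
\label{cor:chain}
If $R$ has a pure tiling, this chain converges to the uniform distribution
on $\Omega$. Conditioned on being pure, its state converges to a uniformly
random pure tiling.
\end{corollary}

\begin{proof}
The chain is symmetric and aperiodic, and Theorem~\ref{thm:region} makes it
irreducible.
\end{proof}

\subsection{Mosaics}
A mosaic is a tiling of a certain convex hexagon in which the rhombi form
three Young diagrams, packed into three of the corners. The mosaics with
given diagrams are in bijection with puzzles and with Littlewood-Richardson
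tableaux~\cite{purbhoo}.

\begin{corollary}
Any two mosaics with the same three diagrams are joined by zippers which do
not move the rhombi of those diagrams.
\end{corollary}

\begin{proof}
Removing the three diagrams leaves a union of simple polygons which meet
only at vertices. Apply Theorem~\ref{thm:region} to each.
\end{proof}

\section{Proof of main theorems}
\label{sec:proofs}

\subsection{Squeezing}
Let $T$ and $T'$ be tilings of a region $R$, with lifts $(u,v)$ and
$(u',v')$. For $0<t\leq1$ put
$$f_t=u+tv,\qquad f'_t=u'+tv'.$$
These maps agree on $\partial R$. Each shortens the odd edges of its tiling
to length $t$, and preserves the directions of all edges and the angles of
all tiles. Hence each is injective on the union of the tiles at any one
vertex, though perhaps not on all of $R$. Let $S_t$ and $S'_t$ denote $R$
with the flat path metrics pulled back by $f_t$ and $f'_t$. The first step
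is to see that these are the same surface.

\begin{lemma}
\label{lem:squeeze}
For every $t\in(0,1]$ there is a homeomorphism $\iota_t$ of $R$, fixing
$\partial R$ pointwise, such that $f'_t\circ\iota_t=f_t$.
\end{lemma}

\begin{proof}
Let $I$ be the set of $t$ for which $\iota_t$ exists. It contains $1$, so it
suffices to show that $I$ is closed and open in $(0,1]$.

Any $\iota_t$ is an isometry from $S_t$ to $S'_t$. While $t$ stays away from
$0$, these metrics are within a bounded factor of that of $S_1$, so the maps
$\iota_t$ and their inverses are uniformly Lipschitz. By the
Arzel\`a-Ascoli theorem, $I$ is closed.

Now let $t_0\in I$. Surround $R$ by a thin collar, made of one trapezoid on
each boundary edge. For $t$ near $t_0$, extend both $f_t$ and $f'_t$ by one
and the same piecewise affine map, continuous in $t$, which sends each
trapezoid to the trapezoid with the same height and angles on the image
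edge. Extend $\iota_{t_0}$ by the identity. There is a $\delta>0$ such that
the extended maps $f_t$, $f'_t$ are uniformly bi-Lipschitz on all discs of
radius $\delta$ centred near $R$. So if $t$ is close enough to $t_0$, then
for every $x$ near $R$ the equation $f'_t(y)=f_t(x)$ has exactly one solution
within $\delta$ of $\iota_{t_0}(x)$, and this solution lies within
$\delta/2$. Call it $\iota_t(x)$.

The map $\iota_t$ is a local homeomorphism, and by uniqueness it fixes every
point not in the interior of $R$. It therefore extends by the identity to a
proper local homeomorphism of the plane, which must be a homeomorphism.
This homeomorphism preserves $R$, so $t\in I$.
\end{proof}

From now on, $T'$ is a fixed {\em pure} tiling, the {\bf target}. No tiling
of $R$ has more than $N=4A/\sqrt3$ tiles, and $v$ varies by at most $1$ on
each tile. Thus any value of $v$ is within $K=2N$ of any value of $v'$. Put
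$\varepsilon=1/(10K)$ and $S=S'_\varepsilon$.

Using $\iota_\varepsilon$ we draw both $T$ and $T'$ on $S$, and regard
$u,v,u',v'$ as functions on $S$. The tiles keep their names, although the
squares are now thin rectangles. A flip or turn of $T$ retiles a convex
polygon, and the squeezed tiles fit into the squeezed polygon in the same
way. So we can carry out these moves on $S$.

Put $D=v'-v$. Since $u+\varepsilon v=u'+\varepsilon v'$, we have
\begin{equation}
\label{eq:close}
|u-u'|=\varepsilon|D|\leq\tfrac1{10}\ \text{ on } S,
\qquad D=0\ \text{ on }\partial S.
\end{equation}

\begin{lemma}
\label{lem:compare}
Let $e$ be an even power of $\zeta$.
\begin{enumerate}
\item[(i)] The function $e\cdot v'$ is weakly increasing along every
straight segment in $S$ whose direction is within $60^\circ$ of $e$.
\item[(ii)] The centre $c$ of an even triangle $X$ of $T$ lies in an even
triangle $X'$ of $T'$ with $u'(X')=u(X)$, at distance more than
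$\frac1{10}$ from its sides. If $m$ is the midpoint of the side of $X$
parallel to $e$, then $e\cdot v'(m)=e\cdot v'(c)$.
\item[(iii)] If a square or rhombus of $T$ has edges parallel to $e$, with
midpoints $m$ and $m^*$, then $e\cdot v'(m)=e\cdot v'(m^*)\in\kappa\ZZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivative of $e\cdot v'$ in the direction $a$ is $0$ on an even
triangle of $T'$, is $(a\cdot e)/\varepsilon$ on an odd triangle, and is
$(a\cdot w)(w\cdot e)/\varepsilon$ on a square with odd edge direction $w$.
Either $w\perp e$, or we can choose the sign of $w$ so that it makes an
angle of $30^\circ$ with $e$. This proves (i).

Call a line of the triangular grid $L_0$ {\em transverse} if it is not
parallel to $e$. If $u'(y)$ is on no transverse line, then every tile of
$T'$ containing $y$ is an even triangle or a square with an edge parallel to
$e$. So $e\cdot v'$ is constant near $y$, with value in
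$e\cdot L_1=\kappa\ZZ$. On the segments $cm$ and $mm^*$, the function $u$
stays at distance at least $1/(2\sqrt3)>\frac15$ from the transverse lines.
By~\eqref{eq:close}, $e\cdot v'$ is constant on these segments. Likewise
$u'(c)$ lies inside the triangle $u(X)$, at distance more than $\frac1{10}$
from its sides, which gives $X'$.
\end{proof}

\subsection{Steering}
For an even triangle $X$ of $T$ with centre $c$, define its
{\bf displacement} to be $d(X)=D(c)\in L_1$. Suppose a flip or turn
translates $X$ by an odd vector $w$. In $S$ the centre moves by only
$\varepsilon\leq\frac1{10}$, so it stays in $X'$. Hence $d(X)$ becomes
$d(X)-w$. Put
$$\|d\|=\frac{|d\cdot 1|+|d\cdot\zeta^2|+|d\cdot\zeta^4|}{2\kappa},
\qquad P(T)=\sum_X\|d(X)\|,$$
where the sum is over the even triangles of $T$. Note that
$|d|\leq\|d\|\leq2|d|$.

Let $w$ be an odd power of $\zeta$. Subtracting $w$ from $d\in L_1$ lowers
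each of the numbers $d\cdot\zeta w$ and $d\cdot\zeta^{-1}w$ by $\kappa$, and
does not change $d\cdot\zeta^3w$. All three lie in $\kappa\ZZ$. Therefore
\begin{equation}
\label{eq:norm}
\begin{aligned}
\|d-w\|&\leq\|d\| &&\text{if one of } d\cdot\zeta^{\pm1}w
\text{ is positive,}\\
\|d-w\|&=\|d\|-1 &&\text{if both are positive.}
\end{aligned}
\end{equation}
In the second case we say that $w$ {\bf points along} $d$.

The target also gives each rhombus a direction of travel. Let $x$ be an
obtuse corner, let $e$ and $w$ be the directions of the even and odd edges
leaving $x$, and let $m$ be the midpoint of the even one. We call $x$ a
{\bf head} of the rhombus if $e\cdot D(m)<0$.

\begin{lemma}
\label{lem:head}
Every rhombus has exactly one head, and the head is an interior vertex.
\end{lemma}

\begin{proof}
At the opposite obtuse corner the even edge has direction $-e$, and its
midpoint $m^*$ satisfies $v(m^*)=v(m)+w$. Since $e\cdot w=-\kappa$,
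Lemma~\ref{lem:compare}(iii) shows that $e\cdot D(m)$ and $-e\cdot D(m^*)$
are elements of $\kappa\ZZ$ with sum $-\kappa$. Exactly one of them is
negative.

Suppose $x$ is the head. Along the edge from $x$ to $m$, the function $v$ is
constant and $e\cdot v'$ is weakly increasing. So $e\cdot D(x)<0$, and
$x\notin\partial S$ by~\eqref{eq:close}.
\end{proof}

\begin{stlemma}
Suppose that the head $x$ of a rhombus lies on no other rhombus. In cases
(a) and (b), the half-turn at $x$ does not increase $P$, and the head is
translated together with the rhombus. In case (c), one of the two turns at
$x$ lowers $P$ by $1$.
\end{stlemma}

\begin{proof}
Work in standard position, so that $D(m)\cdot\zeta^6>0$.

In case (a), let $X$ be the triangle containing $m$, and $Y$ the other one.
The point $m+\zeta^8$ is the midpoint of the horizontal side of $Y$. The
segment from $m$ to this point lies in $X\cup Y$, where $v$ is constant, and
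its direction is $60^\circ$ from $\zeta^6$. By Lemma~\ref{lem:compare},
$$d(Y)\cdot\zeta^6=D(m+\zeta^8)\cdot\zeta^6\ \geq\
D(m)\cdot\zeta^6=d(X)\cdot\zeta^6>0.$$
Both triangles move by $\zeta^5$, so by~\eqref{eq:norm} $P$ does not
increase. The old horizontal side of $Y$ lies on the boundary of the
hexagon, where $D$ does not change. It becomes the even edge of the rhombus
at the translate of $x$. Hence that corner is the new head.

In case (b), no even triangle moves. The even edge at the translate of $x$
is the far side of the old square. By Lemma~\ref{lem:compare}(iii),
$D\cdot\zeta^6$ has the same value at its midpoint as at $m$. So again the
head is translated.

In case (c), the even triangle $X$ contains $m$, so $d(X)\cdot\zeta^6>0$.
As $\zeta^6=\zeta^4+\zeta^8$, one of $d(X)\cdot\zeta^4$ and
$d(X)\cdot\zeta^8$ is positive. Thus $\zeta^5$ or $\zeta^7$ points along
$d(X)$, and we choose the turn which moves $X$ by that vector.
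\end{proof}

It remains to see how to start a zipper, and when to stop.

\begin{lemma}
\label{lem:start}
If $T$ is pure and $P(T)>0$, then $P$ can be lowered by $1$, either by a
flip, or by a flip of an odd triangle followed by a turn.
\end{lemma}

\begin{proof}
Choose an even triangle $X$ with $d(X)\neq0$, and an odd power $w$ of
$\zeta$ within $30^\circ$ of $d(X)$. Then $w$ points along $d(X)$. Call a
side of $X$ {\em forward} if its outward normal $\nu$ has $\nu\cdot w>0$,
that is, if $\nu$ is $w$ or $\zeta^{\pm2}w$.

Suppose another even triangle $Y$ lies across a forward side. Each of the
vectors $e=\zeta^{\pm1}w$ is either $30^\circ$ from $\nu$ or parallel to
that side. By part (i) or (ii) of Lemma~\ref{lem:compare} respectively,
$d(Y)\cdot e\geq d(X)\cdot e$. So $w$ points along $d(Y)$, and we may replace
$X$ by $Y$. This walk advances in the direction $w$, and so it ends. We may
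thus assume that no triangle lies across a forward side of $X$.

If $w$ is an outward normal of $X$, then $D\cdot\zeta w>0$ at the midpoint
of the forward side, by Lemma~\ref{lem:compare}(i). This side is therefore
not on the boundary, and a square lies across it. Flipping $X$ with the
square moves $X$ by $w$, which lowers $P$ by $1$.

Otherwise $w$ points from the centre of $X$ to a vertex $x$, and both sides
at $x$ are forward. They run towards $x$ in the directions $\zeta^{\pm1}w$,
so Lemma~\ref{lem:compare} gives $D(x)\cdot\zeta w>0$. Hence $x$ is
interior, and both sides carry squares.The remaining $120^\circ$ at $x$ is filled by two odd triangles. Flip one of
them with the square next to it. Now $x$ is an obtuse corner of a rhombus
adjacent to $X$. It is the head by Lemma~\ref{lem:compare}(ii), and it is in
case (c). Apply the Steering Lemma.
\end{proof}

\begin{lemma}
\label{lem:stop}
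If $T$ is pure and $P(T)=0$, then $T=T'$.
\end{lemma}

\begin{proof}
Each even triangle $X$ of $T$ has $u(X)=u'(X')$ and $v(X)=v'(X')$, so
$X=X'$ as subsets of $R$. By Proposition~\ref{prop:counts}, $T$ and $T'$
have the same even triangles. In either tiling, each square belongs to a
straight row of squares joined along even edges, which ends at an even
triangle or at the boundary. Working along the row from that end, the other
tiling cannot have an even triangle where a square is expected, so it
contains the same row. The rest of $R$ is tiled by odd triangles, each of
which is determined by any one of its edges. Working inwards from the common
edges shows that these agree too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:region}]
It suffices to lead a tiling $T$ with at most two rhombi to the pure target
$T'$. We repeat the following procedure. If $T$ is pure, we either have
$T=T'$ or apply Lemma~\ref{lem:start}. Otherwise, by
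Proposition~\ref{prop:counts}, there is one left-handed rhombus $\rho$ and
one right-handed rhombus $\rho^*$. Put the head $x$ of $\rho$ in standard
position. It is an interior vertex, and there are three cases.
\begin{enumerate}
\item If $x\notin\rho^*$, apply the Steering Lemma to $\rho$.
\item If $x$ is an obtuse corner of $\rho^*$, the remaining $60^\circ$ at
$x$ is a single triangle. Flip these three tiles, to obtain a pure tiling.
If the triangle $X$ is even, it moves by $\zeta^5$, and
$d(X)\cdot\zeta^6>0$ because $x$ is the head of $\rho$.
By~\eqref{eq:norm}, $P$ does not increase.
\item If $x$ is an acute corner of $\rho^*$, then since $\rho^*$ is
right-handed its edges at $x$ have directions $\zeta^k,\zeta^{k+1}$ with
$k\in\{6,8,10\}$. The values $6$ and $10$ would leave a gap of $30^\circ$,
so $k=8$. Hence $\rho\cap\rho^*=\{x\}$, and the head of $\rho^*$ is not on
$\rho$. Apply the Steering Lemma to $\rho^*$.
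\end{enumerate}

Thus there is always a move, and $P$ never increases. Initially
$P\leq2NK=O(A^2)$. Each use of Lemma~\ref{lem:start} and each turn of type
(c) lowers $P$ by $1$, so there are $O(A^2)$ of these, and hence also
$O(A^2)$ occurrences of case 2.

The other moves come in runs of consecutive half-turns. During a run, each
rhombus keeps its orientation and its head. In standard position it moves by
$\zeta^8$ or $\zeta^9$, so each half-turn advances it by $\cos15^\circ$ in a
fixed direction. The diameter of $R$ is at most $2N$, so a run has length
$O(A)$. The procedure therefore reaches $T'$ after $O(A^3)$ moves.
\end{proof}

\subsection{The torus}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Let $T_0$ be the initial tiling and $T'$ the target, and run the same
procedure. Tiles have diameter less than $2$, and nonzero periods are longer
than $4$. So the polygons that we retile embed in the torus, and in the
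plane a rhombus meets at most one copy of the other rhombus and no other
copy of itself. The local arguments are therefore unchanged. We must supply
substitutes for Lemma~\ref{lem:squeeze}, for the bound~\eqref{eq:close}, and
for three finiteness arguments.

The even triangles have total area equal to that of the parallelogram
spanned by the images under $u$ of a basis of $\Lambda$, and similarly for
the odd triangles and $v$. As both areas are nonzero, $u(\Lambda)$ and
$v(\Lambda)$ are lattices, and
\begin{equation}
\label{eq:periods}
\Lambda\cap L_0=\Lambda\cap L_1=\{0\}.
\end{equation}

{\em Squeezing.} For any tiling, $f_t$ is a local isometry from a complete
flat plane to $\CC$, hence a homeomorphism. It identifies the squeezed torus
with $\CC/\Lambda_t$, where
$\Lambda_t=\{u(\lambda)+tv(\lambda)\mid\lambda\in\Lambda\}$. This does not
depend on the tiling, and we take $S=\CC/\Lambda_\varepsilon$. The function
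$D$ is periodic, so it is defined on $S$.

{\em The bound.} Let $H_t$ be the real linear map with
$H_t(u(\lambda)+tv(\lambda))=v(\lambda)$ for $\lambda\in\Lambda$. It is
continuous in $t\in[0,1]$, so its norm is at most some constant $C$. The
function $v-H_\varepsilon f_\varepsilon$ is periodic and varies by at most
$1+2C$ on each tile. So the oscillation of $D$ is at most $B=2(1+2C)N$, for
every tiling and every $\varepsilon$. Evaluating this periodic function at
one vertex of $T_0$, and its analogue at one vertex of $T'$, we see that for
$T_0$ we have $|D|\leq K_0$, with $K_0$ independent of $\varepsilon$. Thus
$P(T_0)\leq2NK_0$. Any tiling with $P\leq P(T_0)$ has an even triangle with
$|d|\leq2NK_0$, and so satisfies $|D|\leq K$, where $K=2NK_0+B$. We take
$\varepsilon=1/(10K)$. As our moves never increase $P$, the
bound~\eqref{eq:close} holds throughout, by induction.

{\em Finiteness.} An endless walk in Lemma~\ref{lem:start} would contain two
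translates of one triangle, giving a nonzero element of $\Lambda\cap L_0$.
Next, define a {\em row} to be a maximal chain of squares and rhombi joined
along even edges. An endless row would give a nonzero element of
$\Lambda\cap L_1$. So both are excluded by~\eqref{eq:periods}, and
Lemmas~\ref{lem:start} and~\ref{lem:stop} hold.

Finally, suppose there were an infinite run of half-turns. Let $w$ and $w^*$
be the odd edge vectors at the heads of $\rho$ and $\rho^*$. Either $\rho^*$
never moves, or case 3 occurs, in which case $w$ and $w^*$ are not parallel.
A turn of type (a) subtracts $2w$ or $2w^*$ from $\sum_Xd(X)$, and this sum
has length at most $P(T_0)$. So the run contains only finitely many such
turns. A turn of type (b) exchanges a rhombus with the next square in its
row, always in the same direction, and changes the length of no row. Since
rows are finite, the run must end.
\end{proof}

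\subsection{Convex regions}
Here there may be no pure target, and we use instead the diamond argument of
Newman~\cite{newman}.

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Rotate the page by $15^\circ$. Six of the twelve edge vectors now point to
the right; number them $1,\dots,6$ by increasing slope. A {\em path} is a
word in these letters leading from the leftmost vertex of $R$ to the
rightmost. There are finitely many paths. As $L_0\cap L_1=\{0\}$, they all
have the same values of $\#1+\#3$, $\#5+\#3$, $\#2+\#4$ and $\#6+\#4$.
Laying a tile on top of a path, with all its lower edges on the path,
rewrites a subword by one of the following rules:
\begin{align*}
\text{swap:}&\quad ij\to ji\quad(i<j,\ j-i\text{ odd}),\\
\text{merge:}&\quad 15\to3,\quad 26\to4,\\
\text{split:}&\quad 3\to51,\quad 4\to62.
\end{align*}
Let $\pi_+$ be the upper boundary of $R$. By convexity it is a weakly
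decreasing word. A {\em filling} of a path is a sequence of rules leading to
$\pi_+$. Non-overlapping convex polygons can always be ordered so that, along
each vertical line, lower ones precede higher ones~\cite{guibas-yao}. Hence
every tiling of $R$ comes from a filling of its lower boundary.

Let $n_5$ and $n_6$ be the numbers of $5$s and $6$s in $\pi_+$. Call a path
{\em admissible} if every prefix has $\#5-\#1\leq n_5$ and
$\#6-\#2\leq n_6$. Swaps and merges do not change the maxima of these
differences, and splits do not lower them. So a path with a filling is
admissible. Moreover:
\begin{enumerate}
\item[($*$)] if, in an admissible path, two consecutive letters among those
of one parity are $13$, $35$, $24$ or $46$, then splitting that $3$ or $4$
gives an admissible path.
\end{enumerate}

Conversely, every admissible path $\pi$ has a filling. Each rule increases
the area under the path, so it suffices to find a rule preserving
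admissibility when $\pi\neq\pi_+$. If two adjacent letters of $\pi$ increase,
we can swap, merge, or use ($*$). Otherwise $\pi$ is weakly decreasing, and
has fewer than $n_5$ letters $5$ or fewer than $n_6$ letters $6$. We can then
split a $3$ or a $4$ respectively.

We claim that any two fillings of a path $\pi$ give tilings connected by
flips, and argue by downward induction on the area under $\pi$. Let the
fillings begin with tiles $\tau_1$ and $\tau_2$; we may assume these differ.
It is enough to find a patch $Q$ lying on $\pi$, whose removal leaves an
admissible path, and two flip-connected tilings of $Q$ containing $\tau_1$
and $\tau_2$ respectively. For then we extend both by one filling of the new
path, and compare each extension with the corresponding given filling by
induction.

If $\tau_1$ and $\tau_2$ rewrite disjoint subwords, take
$Q=\tau_1\cup\tau_2$. Otherwise one of the two rules is a swap, and the
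possibilities are as follows.
\begin{enumerate}
\item[(i)] The other rule splits one of the two swapped letters, or the
rules are a swap and a merge within $156$ or $126$. Take for $Q$ the
Minkowski sum of the triangle and the letter of the other parity, placed
with the combined subword as its lower boundary.
\item[(ii)] They are the two swaps in $ijk$, with $k=i+4$. Take the sum of
the triangle with lower edges $i,k$ and the edge $j$.
\item[(iii)] They are the two swaps in $ijk$, with $k=i+2$. Take the sum of
the three edges, a hexagon.
\end{enumerate}
In (i) and (ii), $Q$ is the pentagon of a flip, and $\tau_1$ and $\tau_2$
belong to its two tilings. In (iii), each $\tau_i$ extends to a tiling of
$Q$ by two rhombi and two triangles, and we pass from one to the other by
flipping the two triangles in succession along the edge $j$. In every case
the new path is obtained by swaps, merges, and at most one split. That split
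is one of the given rules or is covered by ($*$), so the new path is
admissible.
\end{proof}

\subsection{Tilings without flips}

\begin{proof}[Proof of Theorem~\ref{thm:frozen}]
Put $\omega=\zeta^2$, and let $R_n$ be the $12$-gon with vertices
$$\omega^k(n+\zeta),\quad\omega^k(n+i),\qquad k=0,\dots,5.$$
The arguments of these vertices increase, so $R_n$ is simple. Its sides have
lengths $1$ and $n$ alternately, and its angles are $90^\circ$ and
$210^\circ$. For an integer $0\leq s\leq n$, consider the following pieces,
omitting any with no area:
\begin{itemize}
\item $\conv(0,s,s\omega)$ and $i+\conv(s,n,n\omega,s\omega)$, tiled by even
triangles;
\item the odd triangle $s+\conv(0,\zeta,i)$;
\item $[s,s\omega]+[0,i]$ and $[s,n]+[\zeta,i]$, tiled by left-handed rhombi.
\end{itemize}
Since $\omega\zeta=i$, these pieces and their rotations by the powers of
$\omega$ fit edge to edge, and form a tiling $T_s$ of $R_n$.
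Figure~\ref{fig:star} shows the case $n=1$. The $n+1$ tilings are distinct,
as their odd triangles are in different places.

In $T_s$ we have $q=r=0$. By Proposition~\ref{prop:counts}, the quantity
$2q+2r=(2q+l+r)-(l-r)$ vanishes for every tiling of $R_n$. A flip needs a
square or a right-handed rhombus, so no tiling of $R_n$ admits one.

Now suppose a tiling contains the triangle $n+\conv(0,\zeta,i)$ of $T_n$. At
$n+i$ there remains a sector of $150^\circ$, which runs counterclockwise
from an even edge to an odd edge. The only available corner which passes
from even to odd is the obtuse corner of a left-handed rhombus, so this
rhombus is forced. The same happens at each subsequent vertex of the long
side. At its far end there remains a sector of $60^\circ$, which for the
same reason must be a triangle. This is the next odd triangle of $T_n$.
Continuing around the boundary, we find all the odd triangles and rhombi of
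$T_n$. By Proposition~\ref{prop:counts} the rest consists of even triangles,
and the tiling is $T_n$.

By symmetry, any other tiling differs from $T_n$ at all six of its odd
triangles. These contain the points $n$ and $-n$.
\end{proof}

\section{Further connections}
\label{sec:further}
\subsection{Zippers and hives}
In a pure tiling the form $v\cdot du$ is closed. Its primitive is a
piecewise linear function on the even triangles, with gradient $v$, which is
convex across each edge. For a mosaic this is, up to normalisation, a hive.
B\"urgisser and Ikenmeyer~\cite{burgisser-ikenmeyer} encode hives as flows on
the honeycomb graph. In their language $d$ is the difference of two flows,
$P$ is a multiple of its $\ell^1$ norm, and our two rhombi are a source and
a sink. The inequality in case (a) of the Steering Lemma is a rhombus
inequality for the target, and they use the same inequality to reroute flow
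through the flat parts of a hive.

Migration adds two things to this picture. Every intermediate stage is
again a tiling, so the moves are local. And since heads never lie on the
boundary, we need no description of the tilings of $R$ by linear
inequalities. This is what allows arbitrary regions.

\subsection{Open questions}
The polygons of Theorem~\ref{thm:frozen} have no pure tilings. If a region
has one, are all of its tilings connected by flips?
Theorem~\ref{thm:convex} answers this for convex regions, and
Theorem~\ref{thm:region} for tilings with two rhombi. With more rhombi every
rhombus still has a head, but the heads may obstruct one another in a cycle.

We have proved nothing about the speed of the chain in
Corollary~\ref{cor:chain}. Does it mix in polynomial time, and are the pure
tilings a polynomially large fraction of $\Omega$? Positive answers would
give an efficient local algorithm for sampling puzzles and
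Littlewood-Richardson tableaux.

\end{document}
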